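\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{Certifying strong coupling in highly excited exciton-polariton condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A densely pumped microcavity may hold either a polariton condensate or an ordinary laser mode. The negative branch of its photoluminescence (PL) has been put forward as evidence that strong coupling survives. We replace this qualitative argument by inequalities. For small fluctuations of a uniform condensate in a spatially local medium, uncalibrated angle-resolved PL at two frequencies gives a sharp lower bound on the response of the medium to the phase of the light. The bound holds at any density, out of equilibrium, and with quantum noise. For a medium obeying Bloch equations, it bounds from below the ratio of coupling to dephasing and the number of coherent electron-hole pairs per photon. We also construct, for every such condensate, a rate-equation laser with exactly the same complex dispersion. Thus neither the negative branch nor its mass proves strong coupling. The signature that does is a heavy branch whose negative partner is dim.
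\end{abstract}

\maketitle

When quantum well excitons exchange energy with a cavity mode faster than they dephase, the normal modes are exciton-polaritons, and these condense under sufficient pumping \cite{deng,rmp}. The excitations of the condensate appear in photoluminescence (PL) as a positive branch above the condensate energy and a negative, or ghost, branch below it \cite{szymanska,wouters,byrnes,pieczarka15}. At high density the excitons may ionize and leave a photon laser, whose emission can closely resemble that of a condensate \cite{bajoni}. Even a second threshold need not mark the loss of strong coupling \cite{hanai19}.

Horikiri {\it et al.} \cite{horikiri} observed a negative branch with the polariton mass at one hundred times threshold and beyond. They concluded that the electron-hole-photon (e-h-p) system was still strongly coupled. Later work calculated the visibility of this branch \cite{hanai18}, used it to detect quantum depletion \cite{pieczarka20}, and extracted Bogoliubov amplitudes from the relative brightness of the two branches \cite{pieczarka22,frerot}. The last two analyses are the closest to ours, but they start from a polariton Hamiltonian and so assume strong coupling.

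Bogoliubov spectra and negative branches are also predicted for weakly coupled photons \cite{chiao,nyman,chiocchetta}. Evidence for strong coupling has therefore been sought elsewhere: in modes derived from the upper polariton \cite{steger}, in terahertz absorption \cite{menard}, in the response to an electric field \cite{brodbeck}, and in probe spectra compared with many-body theory \cite{hu}. A recent review assigns the question to spectroscopy of the two polariton resonances, and treats the collective spectrum as a probe of interactions and reservoirs \cite{saltykova}. We know of no result that turns the positive and negative branches into a bound on the coupling without a model of their occupation.

Here we derive such a bound, show that it is attained, and identify parts of the spectrum that can never give one. The work is analytical. We consider a uniform, stationary condensate of one polarization and set $\hbar=1$. In the frame rotating at the condensate frequency, the photon field obeys
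\begin{equation}
i\partial_t\psi=-\frac{\nabla^2}{2m_c}\psi+J[\psi]+\text{noise},
\end{equation}
where $m_c$ is the bare cavity photon mass. The causal functional $J$ contains the detuning, the mirror loss and the entire polarization of the medium. It is covariant under constant phase rotations and vanishes in the steady state $\psi_0>0$.

Let $a_k(\omega)$ be the fluctuation of $\psi$, and put $\Psi=(a_k(\omega),a_{-k}(-\omega)^\dagger)^T$ with $\omega>0$. Linearization gives the standard form \cite{szymanska,hanai18}
\begin{equation}
(M-\epsilon)\Psi=\xi,\quad M=\omega\sigma_z-\Sigma(\omega),\quad
\epsilon=\frac{k^2}{2m_c},
\label{lin}
\end{equation}
where $\Sigma(-\omega)=\sigma_x\Sigma(\omega)^*\sigma_x$. The noise spectra $N^<_{ij}=\langle\xi_j^\dagger\xi_i\rangle$ and $N^>_{ij}=\langle\xi_i\xi_j^\dagger\rangle$ are positive semidefinite matrices. In any stationary state, thermal or not, the Kubo formula fixes their difference:
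\begin{equation}
N^>-N^<=-i(M-M^\dagger).
\label{kubo}
\end{equation}
Up to a common detection efficiency, the PL intensities at $+\omega$ and $-\omega$ are
\begin{equation}
S_+(\epsilon)=\langle\Psi_1^\dagger\Psi_1\rangle,\qquad
S_-(\epsilon)=\langle\Psi_2\Psi_2^\dagger\rangle .
\end{equation}
We assume that the medium is local, meaning that $\Sigma$, $N^<$ and $N^>$ do not depend on $k$. This is motivated by the optical momenta being about a hundred times smaller than the inverse Bohr radius. The dependence on $\omega$ is left arbitrary, so excitons, a plasma, a BCS state and any number of reservoirs are all included.

The quantity to be bounded is the phase response
\begin{equation}
\eta(\omega)=\frac{|\Sigma(\omega)e|}{\sqrt2\,\omega},\qquad e=(1,-1)^T,
\label{eta}
\end{equation}
where $|\cdot|$ is the Euclidean norm. A modulation $\psi=\psi_0e^{i\theta(t)}$ changes $(J,J^*)$ by $i\psi_0\theta\,\Sigma e$, so $\eta$ measures the polarization induced by a shift $\dot\theta$ of the optical frequency. In a rate-equation laser the medium senses only $|\psi|^2$, and $\eta=0$ at every frequency. We show below that for dilute polaritons $\eta(0)$ is the exciton fraction divided by the photon fraction.

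Write $D(\epsilon)=\det(M-\epsilon)=(\epsilon-\lambda_1)(\epsilon-\lambda_2)$. We work at a frequency where
\begin{equation}
{\rm Re}\,\lambda_2\le0<{\rm Re}\,\lambda_1,\qquad {\rm Im}\,\lambda_1>0.
\label{hyp}
\end{equation}
The first condition says that the momentum cut crosses a single resonance, whose position and half width are the real and imaginary parts of $\lambda_1$. The second says that this resonance is a damped forward wave. For a narrow line the decay rate is ${\rm Im}\,\lambda_1/\lambda_1'(\omega)$, so it holds on any stable branch that disperses upward.

Choose $0<\epsilon_b<\epsilon_a$ with $S_+(\epsilon_a)>S_+(\epsilon_b)$. In practice $\epsilon_a$ is on the peak and $\epsilon_b$ is off it. Define
\begin{equation}
R=\frac{\sqrt{S_-(\epsilon_a)}+\sqrt{S_-(\epsilon_b)}}
{\sqrt{S_+(\epsilon_a)}-\sqrt{S_+(\epsilon_b)}} .
\label{R}
\end{equation}
For well resolved peaks, $R^2$ is the brightness of the negative branch relative to the positive one. Our main result is that {\it every local medium satisfying Eq.~(\ref{hyp}) obeys}
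\begin{equation}
\eta\ \ge\ \frac{|\lambda_2+\omega|-R\,|\lambda_2-\omega|}{\omega\sqrt{2(1+R^2)}} .
\label{A}
\end{equation}
{\it If in addition $|\Sigma_{12}|\le\nu|\Sigma_{21}|$, then}
\begin{equation}
\eta\ \ge\ \frac{|\lambda_1-\omega|-\nu R\,|\lambda_1+\omega|}{\omega\sqrt{2(1+\nu^2R^2)}} .
\label{B}
\end{equation}
The number $\nu$ compares the strengths of four-wave mixing at opposite detunings. One may take $\nu=1$ for a medium in time-reversal symmetric equilibrium, by Onsager reciprocity. The same is true for any instantaneous nonlinearity, since $\Sigma_{21}(\omega)=\Sigma_{12}(-\omega)^*$.

To prove these inequalities, define for a row vector $c$ the seminorms $\|c\|_<=(cN^<c^\dagger)^{1/2}$ and $\|c\|_>=(cN^>c^\dagger)^{1/2}$. Let $G=(M-\epsilon)^{-1}$ have rows $G_1$ and $G_2$. Then $\sqrt{S_+}=\|G_1\|_<$ and $\sqrt{S_-}=\|G_2\|_>$. The Cayley--Hamilton identity $(M-\lambda_1)(M-\lambda_2)=0$ gives
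\[
(\lambda_2-\epsilon)G(\epsilon)=1-\frac{M-\lambda_2}{\lambda_1-\epsilon}.
\]
Subtracting its values at the two momenta, we obtain
\begin{align}
\Phi&\equiv(\lambda_2-\epsilon_a)G(\epsilon_a)-(\lambda_2-\epsilon_b)G(\epsilon_b)\nonumber\\
&=\Big[\frac1{\lambda_1-\epsilon_b}-\frac1{\lambda_1-\epsilon_a}\Big](M-\lambda_2).
\label{Phi}
\end{align}
Equation (\ref{hyp}) implies $|\lambda_2-\epsilon_b|\le|\lambda_2-\epsilon_a|$. By the triangle inequality, the rows of $\Phi$ therefore satisfy
\begin{align}
\|\Phi_1\|_<&\ge|\lambda_2-\epsilon_a|\big[\sqrt{S_+(\epsilon_a)}-\sqrt{S_+(\epsilon_b)}\,\big],\nonumber\\
\|\Phi_2\|_>&\le|\lambda_2-\epsilon_a|\big[\sqrt{S_-(\epsilon_a)}+\sqrt{S_-(\epsilon_b)}\,\big].
\label{tri}
\end{align}
In particular $\Phi_1\ne0$. Since $M-\lambda_2$ is singular, $\Phi_2=r\Phi_1$ for some number $r$, which generalizes the Bogoliubov ratio $v_k/u_k$. Cayley--Hamilton also gives $\Phi_1M=\lambda_1\Phi_1$, so Eq.~(\ref{kubo}) yields
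\begin{equation}
\|\Phi_1\|_>^2-\|\Phi_1\|_<^2=2\,{\rm Im}\,\lambda_1\,|\Phi_1|^2>0 .
\end{equation}
Hence $|r|\,\|\Phi_1\|_<\le\|\Phi_2\|_>$, and Eq.~(\ref{tri}) gives
\begin{equation}
|r|\le R.
\label{rR}
\end{equation}
Vacuum fluctuations act in the direction that preserves this inequality, which is why no absolute calibration is needed.

The second row of $M-\lambda_2$ is $r$ times the first, so $(r,-1)M=\lambda_2(r,-1)$. Inserting $\Sigma=\omega\sigma_z-M$, we find
\begin{equation}
(r,-1)\,\Sigma e=-(\lambda_2+\omega)-r(\lambda_2-\omega).
\label{id2}
\end{equation}
By the Cauchy--Schwarz inequality, the left side has modulus at most $\omega\eta\sqrt{2(1+R^2)}$. The right side has modulus at least $|\lambda_2+\omega|-R|\lambda_2-\omega|$. This proves Eq.~(\ref{A}).

For Eq.~(\ref{B}), note that $M_{21}=r(M_{11}-\lambda_2)$, so $|M_{12}|\le\nu R|M_{11}-\lambda_2|$. The nonzero row $\Phi_1$ is thus proportional to $(1,q)$ with $|q|\le\nu R$. It is a left eigenvector for $\lambda_1$, so
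\begin{equation}
(1,q)\,\Sigma e=-(\lambda_1-\omega)+q(\lambda_1+\omega).
\end{equation}
The same two estimates complete the proof.

The roots $\lambda_{1,2}$ come from the same momentum cuts, much as self-energies do in photoemission \cite{valla}. By Cramer's rule, $S_\pm$ is a polynomial of degree at most two in $\epsilon$ divided by $|D(\epsilon)|^2$. Two such functions that agree at seven momenta are identical. Unless a root cancels from both cuts, the PL therefore determines $\lambda_1$ and $\lambda_2$ up to complex conjugation, which does not affect the bounds.

The root $\lambda_2$ shapes only the smooth background and will be hard to measure when the lines are narrow. Equation (\ref{B}) avoids it and can be used without any fit. Put $L=\epsilon_a-\epsilon_b$ and $\epsilon_c=\epsilon_a+L$. The row $f=DG_1$ is affine in $\epsilon$, so
\[
2\|f(\epsilon_a)\|_<\le\|f(\epsilon_b)\|_<+\|f(\epsilon_c)\|_< .
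\]
We have $|\lambda_1-\epsilon_{b,c}|\le L+|\lambda_1-\epsilon_a|$, and $|\lambda_2-\epsilon_c|\le2|\lambda_2-\epsilon_a|$ because $L<\epsilon_a$. It follows that
\begin{equation}
|\lambda_1-\epsilon_a|\le\frac{\beta L}{1-\beta},\quad
\beta=\frac{\sqrt{S_+(\epsilon_b)}+2\sqrt{S_+(\epsilon_c)}}{2\sqrt{S_+(\epsilon_a)}},
\end{equation}
whenever $\beta<1$. Five intensities thus give a certificate, and upper limits suffice for the two on the negative side.

Next, we relate $\eta$ to the state of the electrons and holes. Suppose first that, at fixed $\psi$, the medium is in a gapped nondegenerate ground state with grand potential density $E(\mu,|\psi|^2)$. The Coulomb interaction and the density are arbitrary. The medium contributes $\psi\,\partial E/\partial|\psi|^2$ to $J$, and its pair density is $n_{eh}=-\partial E/\partial\mu$. A slow phase modulation shifts $\mu$ by $-\dot\theta$. Equality of the mixed derivatives of $E$ then gives
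\begin{equation}
\eta(0)=\left|\frac{\partial n_{eh}}{\partial|\psi|^2}\right|_\mu .
\label{thermo}
\end{equation}
This is the number of pairs that accompany each added photon. For dilute polaritons it is the ratio of the Hopfield fractions, which equals one at zero detuning.

To include dephasing and pumping, consider any collection of transitions obeying the Bloch equations
\begin{align}
\dot p_j&=-(\gamma+i\Delta_j)p_j+ig_j\psi w_j,\nonumber\\
\dot w_j&=-\gamma_{1j}(w_j-w_j^0)+2ig_j(\psi^*p_j-\psi p_j^*).
\label{bloch}
\end{align}
They contribute $\sum_jg_jp_j$ to $J$. Any further gain or index change driven by $|\psi|^2$ alone may be added without altering $\eta$. With $w_j$ the actual, saturated inversions and $\Lambda_j^2=\gamma^2+\Delta_j^2$, define
\[
g^2=\sum_jg_j^2|w_j|,\qquad F=\sum_j\frac{g_j^2|w_j|}{\Lambda_j^2}.
\]
Here $g$ is the collective coupling that remains at the operating density. In the steady state $F=\sum_j|p_j|^2/(|w_j|\psi_0^2)$, which counts coherent pairs per photon. We claim that
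\begin{equation}
\frac{g^2}{\gamma^2}\ge\eta(\omega),\qquad
F\ge\frac{\Lambda^2-\omega^2}{\Lambda\sqrt{\Lambda^2+\omega^2}}\,\eta(\omega).
\label{gF}
\end{equation}
The first inequality holds for all $\omega$, and the second for $\omega<\Lambda=\min_j\Lambda_j$.

To see this, pass to the frame that follows $\theta(t)$, where $\Delta_j\to\Delta_j+\dot\theta$, and drop the index $j$. Let $p_\pm$ be the amplitudes of $(\delta p\pm\delta p^*)/2$ at frequency $\omega$, and let $\Omega=g_j\psi_0$. Using the steady state $p=i\Omega w/(\gamma+i\Delta)$ and eliminating $\delta w$, we get
\begin{equation}
up_++i\Delta p_-=c\gamma,\qquad Xp_-+i\Delta p_+=-ic\Delta,
\label{ppm}
\end{equation}
with $u=\gamma-i\omega$, $X=u+4\Omega^2/(\gamma_1-i\omega)$ and $c=\dot\theta\,\Omega w/\Lambda^2$. Write $|p_+|^2+|p_-|^2=|c|^2h^2$. The triangle inequality gives $\eta\le\sum_jg_j^2|w_j|h_j/\Lambda_j^2$.

Multiply Eqs.~(\ref{ppm}) by $p_+^*$ and $p_-^*$ respectively, add them, and take the real part. Since ${\rm Re}\,X\ge\gamma$, this gives $h\le\Lambda/\gamma$, and the first claim follows. Solving Eqs.~(\ref{ppm}) explicitly gives
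\begin{align*}
h^2&=\frac{|\gamma X-\Delta^2|^2+\Delta^2|u+\gamma|^2}{|uX+\Delta^2|^2}
=1-\frac{W}{|uX+\Delta^2|^2},\\
W&=\omega^2|X|^2+4\gamma\Delta^2({\rm Re}\,X-\gamma)+\Delta^2(2\tau-\omega^2),
\end{align*}
where $\tau=\omega\,{\rm Im}\,X\ge-\omega^2$. If $2\tau>\omega^2$, then $W>0$. Otherwise, for $\omega<\Lambda$,
\[
W\ge\tau^2+\Lambda^2(2\tau-\omega^2)\ge\omega^4-3\Lambda^2\omega^2 .
\]
Also ${\rm Re}(uX+\Delta^2)\ge\Lambda^2-\omega^2$. In both cases $h^2\le\Lambda^2(\Lambda^2+\omega^2)/(\Lambda^2-\omega^2)^2$. This decreases with $\Lambda$, which proves the second claim.

For a single line and a cavity loss rate $\kappa$, a measured bound $\eta>(1+\kappa/\gamma)^2/4$ thus establishes the strong coupling condition $2g>\gamma+\kappa$. When dephasing dominates, the threshold is $1/4$. For a continuum of transitions, $g$ depends on the cutoff and $F$ is the meaningful quantity. By comparison, in a laser whose gain comes entirely from such transitions, all of them inverted, the balance of gain and loss gives $F=\kappa/\gamma$.

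The bounds are not empty. Consider
\begin{equation}
M=\begin{pmatrix}Z\omega-U+i\Gamma&-U+i\Gamma\\-U-i\Gamma&-Z\omega-U-i\Gamma\end{pmatrix}
\label{ex}
\end{equation}
with $U,\Gamma>0$ and $Z>1$, for which $\eta=Z-1$. This describes polaritons of mass $Zm_c$ with a fast reservoir \cite{wouters}. At $\Gamma=0$ it is also the expansion to first order in $\omega$ for any gapped, lossless, time-reversal symmetric medium, such as a polariton BCS state. Indeed, $\Sigma$ is then real and symmetric with $\Sigma(0)e=0$, and $Z-1$ is the derivative in Eq.~(\ref{thermo}).

The roots $\lambda_{1,2}=-U\pm\sqrt{U^2+Z^2\omega^2+2i\Gamma Z\omega}$ satisfy Eq.~(\ref{hyp}). Take $N^<$ to be a fixed positive multiple of the identity, set $\epsilon_a={\rm Re}\,\lambda_1$, and let $\Gamma\to0$ at fixed $\epsilon_b$. This is the limit of narrow, highly occupied lines. The peaks diverge, the background stays finite, and $N^>-N^<\to0$. Hence $R\to|r|$, where
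\[
r=-\frac{\sqrt{U^2+Z^2\omega^2}-Z\omega}{U}.
\]
The two terms on the right of Eq.~(\ref{id2}) have opposite signs, and their sum is $\eta\omega(1+|r|)$. The right side of Eq.~(\ref{A}) therefore tends to
\begin{equation}
\frac{1+|r|}{\sqrt{2(1+r^2)}}\,\eta .
\end{equation}
This is at least $\eta/\sqrt2$, and it approaches $\eta$ as $\omega/U\to0$. The constant in Eq.~(\ref{A}) thus cannot be improved. For $\omega\gg U$, Eq.~(\ref{B}) with $\nu=1$ also returns $\eta/\sqrt2$.

We now compare with a photon laser, in which $J=V\psi$ and $V$ is a causal functional of $|\psi|^2$. Its self-energy has the form
\begin{equation}
\tilde\Sigma=\begin{pmatrix}V_1&V_1\\V_2&V_2\end{pmatrix},\qquad V_2(\omega)=V_1(-\omega)^*,
\end{equation}
and its determinant is
\[
\tilde D=\epsilon^2-\omega^2+V_1(\epsilon+\omega)+V_2(\epsilon-\omega).
\]
Given any local medium $\Sigma$, however strongly coupled, choose
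\begin{equation}
V_1=\Sigma_{11}+\frac{\det\Sigma}{2\omega},\qquad
V_2=\Sigma_{22}-\frac{\det\Sigma}{2\omega}.
\label{twin}
\end{equation}
These functions have the required symmetry. Phase covariance gives $\Sigma(0)e=0$ and hence $\det\Sigma(0)=0$, so they are analytic wherever $\Sigma$ is. If $\Sigma$ is rational, stable and bounded at infinity, they are realized by finitely many damped, possibly oscillatory, reservoir variables driven by the intensity. The monic quadratics $\tilde D$ and $D$ agree at $\epsilon=\pm\omega$, so they are identical. Thus {\it every local condensate has the same complex excitation frequencies, at every momentum, as a laser with $\eta=0$.}

Nor does it help to add the intensities on one side of the condensate energy. Suppose that $\Sigma_{12}$ and $V_1$ are nonzero and that $N^<$ is nonsingular. For each medium, the two entries in the first row of ${\rm adj}(M-\epsilon)$ span the affine functions of $\epsilon$. Hence $G_1=\tilde G_1C$ for an invertible matrix $C$ independent of $\epsilon$. The laser noise $\tilde N^<=KCN^<C^\dagger$ gives $\tilde S_+=KS_+$ at all momenta, and for large $K$ the matrix $\tilde N^>$ required by Eq.~(\ref{kubo}) is positive. The same argument with second rows, $\Sigma_{21}$, $V_2$ and $N^>$ reproduces $S_-$ instead. A power law for the intensity of the negative branch is therefore no certificate either. The two sides must be compared, as they are in $R$.

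A simple example uses the slow light produced by a saturable absorber \cite{bigelow}. Take $V_1=-V_2=-iA/2$ with
\[
A=\Gamma+b-\frac{b\gamma_a}{\gamma_a-i\omega}.
\]
This combines instantaneous gain compression with an absorber that recovers at rate $\gamma_a$. With $s=-i\omega$, the modes obey
\[
s^3+(\gamma_a+\Gamma+b)s^2+(\epsilon^2+\Gamma\gamma_a)s+\gamma_a\epsilon^2=0,
\]
and they are stable for all $\epsilon>0$ by the Routh--Hurwitz criterion. For $\Gamma\ll\omega\ll\gamma_a$ there are narrow parabolic branches with masses $\pm m_c\sqrt{1+b/\gamma_a}$. At $b=3\gamma_a$ these are $\pm2m_c$, as for polaritons at zero detuning.

Here $\nu=1$ and $\lambda_2=-\lambda_1$, so Eq.~(\ref{id2}) gives $|r|=|\lambda_1-\omega|/|\lambda_1+\omega|$. For narrow, highly occupied lines the numerators of Eqs.~(\ref{A}) and (\ref{B}) both tend to zero. The threshold in $R$ below which they become positive therefore cannot be raised. This laser acquires twice the photon mass at the price of a negative branch one ninth as bright as the positive one.

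The usual semiconductor laser models can be excluded without knowing $\nu$. Let $V_{1,2}=U+(\alpha\mp i)A(\omega)/2$, with a Kerr term $U\ge0$, any real linewidth enhancement factor $\alpha$ \cite{henry}, and any reservoir response $A$. By Eq.~(\ref{Phi}), $(1,r)^T$ is a right eigenvector for $\lambda_1$, so
\[
\omega-\lambda_1=V_1(1+r),\qquad -(\omega+\lambda_1)r=V_2(1+r).
\]
Eliminating $A$ gives $|r|\,|\lambda_1^*+\omega+\zeta|=|\lambda_1-\omega+\zeta|$, where $\zeta=2U/(1-i\alpha)$. The right side is at least $d={\rm Re}\,\lambda_1-\omega$. The two complex numbers inside the moduli differ by $2\omega-2i\,{\rm Im}\,\lambda_1$. For $d>0$, Eq.~(\ref{rR}) then shows that all such lasers obey
\begin{equation}
R\ge\frac{d}{d+2\sqrt{\omega^2+({\rm Im}\,\lambda_1)^2}} .
\label{henry}
\end{equation}
For a narrow parabolic branch of mass $m$ starting at the condensate energy, this reads $R\ge(m-m_c)/(m+m_c)$.

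Reference \cite{horikiri} quotes $m\approx5\times10^{-35}$~kg and $m_c\approx3\times10^{-35}$~kg. If the branch is idealized in the same way, then $\lambda_1=5\omega/3$, and Eq.~(\ref{B}) with $\nu=1$ becomes
\begin{equation}
\eta\ge\frac{2-8R}{3\sqrt{2(1+R^2)}} .
\end{equation}
This is positive for $R<1/4$ and exceeds $0.28$ for $R\le0.1$. At small momenta, where that experiment found the negative branch dominant, $R>1$ and the bounds give nothing. The useful region is at larger momenta, where only the positive branch was seen. A limit of about one percent on the negative branch there, with a small background, would pass the threshold $\eta=1/4$. We do not have those intensities, and the experiment was pulsed and had broad lines, so we make no claim that its sample passes or fails.

In conclusion, angle-resolved PL at two frequencies gives a sharp lower bound on the coherent response of the e-h system, with no assumption about density, temperature or occupation. The dispersion alone gives no such bound, because a rate-equation laser reproduces it exactly. Our results assume linear fluctuations about a uniform steady state, a local medium and Eq.~(\ref{hyp}). The conversion of $\eta$ into $g/\gamma$ is proved only for Eqs.~(\ref{bloch}), whereas Eqs.~(\ref{A}), (\ref{B}) and (\ref{thermo}) allow arbitrary Coulomb correlations. The bounds do not distinguish excitonic from BCS pairing. Continuously pumped trapped condensates, in which both branches have been resolved \cite{pieczarka20,pieczarka22}, are a natural setting in which to follow $\eta$ toward the Mott density.

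\end{document}
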